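\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rapid mixing of Swendsen-Wang and single-bond dynamics
for long-range Potts chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the ferromagnetic $q$-state Potts model on $n$ consecutive sites
of $\Z$ with arbitrary non-increasing, summable couplings. If one end of the
chain is wired and the other is free, we prove that the Swendsen-Wang and the
single-bond dynamics have relaxation time $O(n^4)$, for every $q$ and at every
temperature. The constant depends only on the sum of the couplings, so the
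bound holds uniformly across first-order phase transitions. Together with the
infrared bound, the proof also gives rapid mixing with free boundary
conditions for couplings $\beta r^{-\alpha}$, $1<\alpha<2$, for every $q$ and
all $\beta\le\beta_c$, including the critical point.
\end{abstract}

\section{Introduction}

The Swendsen-Wang dynamics (SW) \cite{SW} was designed to sample the Potts
model where single-spin updates are slow, and a basic question is for which
models it mixes rapidly at all temperatures. Ullrich \cite{U1,U2} showed that
its spectral gap is polynomially equivalent to that of the single-bond
dynamics for the random-cluster model. He then used planar duality to obtain
rapid mixing on the square lattice off the critical point; see \cite{BS} for
the optimal single-bond bound. For $q=2$, Guo and Jerrum \cite{GuJ} proved
rapid mixing on every graph, and their bound was recently improved in
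\cite{FGZ}.

For $q\ge3$, first-order phase transitions get in the way. At the transition
SW is torpid on the complete graph \cite{GoJ}, on tori in $\Z^d$ for large
$q$ \cite{BCT}, and on the two-dimensional torus for $q>4$ \cite{GL1}. On
general graphs, approximating the partition function is \#BIS-hard
\cite{GJ}, and a subexponential algorithm was found only recently \cite{LY}.
Positive results at first-order transitions have relied on a detailed
description of the coexisting phases. Examples are the subexponential mixing
bounds for large $q$ and suitable boundary conditions in $\Z^2$ \cite{GL2},
and the contour algorithms of \cite{BCHPT}.

We study one-dimensional models with long-range interactions. For couplings
$\beta r^{-\alpha}$ with $1<\alpha<2$ they have a phase transition
\cite{Dy,ACCN}, which is of first order if $q\ge3$ and $\alpha$ is close
enough to $1$ \cite{BCC}. Cluster algorithms are a standard tool for
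simulating long-range models \cite{LB}. The total coupling across the middle
of a chain of length $n$ has order $n^{2-\alpha}$, so bounds that are
exponential in the cut-width do not give rapid mixing. We are not aware of an
earlier polynomial bound for these models with $q\ge3$ at the transition.

We now define the models and the algorithms. Let $G=(V,E)$ be a finite graph
with couplings $J_e\ge0$, and put
\[
v_e:=e^{J_e}-1,\qquad p_e:=1-e^{-J_e},\qquad v(A):=\prod_{e\in A}v_e .
\]
The \emph{random-cluster (RC) measure} with parameter $q\ge1$ is
\[
\mu(A)\;=\;\mu^G(A)\;:=\;\frac{v(A)\,q^{c(A)}}{Z(G)},\qquad A\subseteq E,
\]
where $c(A)$ counts the components of $(V,A)$. For integer $q$, the
\emph{Potts measure} on $\{1,\dots,q\}^V$ is
\[
\pi(\sigma):=\frac{e^{H(\sigma)}}{Z(G)},\qquad
H(\sigma):=\sum_{e=\{u,w\}\in E}J_e\,\ind(\sigma_u=\sigma_w).
\]

A step of the \emph{Swendsen-Wang dynamics} $P_{\rm SW}$ gives the components
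of $(V,A)$ independent uniform colors. The new edge set then contains each
monochromatic edge $e$ independently with probability $p_e$. Observing the
colors instead of the edges gives a chain $\widetilde P_{\rm SW}$ for $\pi$.
The \emph{single-bond heat-bath dynamics} $P_{\rm HB}$ stays put with
probability $\frac12$. Otherwise it resamples a uniformly chosen edge from
$\mu$, conditionally on all other edges. We write $\lambda(P)$ for the
spectral gap of a chain $P$.

Fix a sequence
\[
J(1)\ge J(2)\ge\dots\ge0\qquad\text{with}\qquad B:=\sum_{r\ge1}J(r)<\infty ,
\]
into which the inverse temperature is absorbed. The \emph{free chain} $K_n$
is the complete graph on $\{1,\dots,n\}$ with couplings $J_{ij}=J(|i-j|)$.
The \emph{wired-free chain} $W_n$ has an additional vertex $0$ with
\[
J_{0j}:=\sum_{r\ge j}J(r),\qquad 1\le j\le n .
\]
In the language of spins, all sites of $\Z$ to the left of $1$ have one common
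color, and there are no sites to the right of $n$. Our main result is the
following.

\begin{theorem}\label{th:main}
Let $\kappa:=(4B+1)e^{6B}$. On $W_n$ we have
\begin{itemize}
\item $\lambda(P_{\rm HB})^{-1}\le 2\kappa\,n^4$ for every real $q\ge1$,
\item $\lambda(P_{\rm SW})^{-1}=\lambda(\widetilde P_{\rm SW})^{-1}
\le e^B\kappa\,n^4$ for every integer $q\ge2$.
\end{itemize}
\end{theorem}

A factor $n^2$ in these bounds is the number of edges. If every edge is
updated at rate one, the relaxation time is at most $\kappa n^2$.

No bound with this uniformity holds for $K_n$. Indeed,
$J(r)=\frac Bn\ind(r\le n)$ makes $K_n$ the mean-field model, for which SW is
torpid if $q\ge3$ and $B$ is suitably chosen \cite{GoJ}. For power laws,
however, we can remove the wired end at and above the critical temperature.
Let $\beta_c=\beta_c(\alpha,q)\in(0,\infty)$ be the threshold for spontaneous
magnetization, see Section~\ref{subsec:power}.

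\begin{theorem}\label{th:free}
Let $1<\alpha<2$, let $q\ge2$ be an integer and let $J(r)=\beta r^{-\alpha}$.
There is $C=C(\alpha,q)<\infty$ such that, on $K_n$ and for all
$0<\beta\le\beta_c$,
\[
\lambda(P_{\rm HB})^{-1}\le Cn^C\qquad\text{and}\qquad
\lambda(P_{\rm SW})^{-1}=\lambda(\widetilde P_{\rm SW})^{-1}\le Cn^C .
\]
\end{theorem}

Theorem~\ref{th:free} holds whether the transition is continuous or of first
order. We also obtain approximation algorithms.

\begin{corollary}\label{coro:count}
Fix an integer $q\ge2$ and an upper bound on $B$. Given the couplings, a
randomized algorithm approximates $\log Z(W_n)$ to within $\eps$, with
probability at least $\frac34$, using $\mathrm{poly}(n,1/\eps)$ arithmetic
operations. The same holds for $\log Z(K_n)$ in the setting of
Theorem~\ref{th:free}.

For $J(r)=\beta r^{-\alpha}$ with fixed $1<\alpha<2$ and any fixed $\beta>0$,
the free energy $\psi:=\lim_n\frac1n\log Z(K_n)$ can be approximated in the
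same sense with $\mathrm{poly}(1/\eps)$ operations.
\end{corollary}

The proof of Theorem~\ref{th:main} uses no information about the phase
diagram. By monotonicity, a slow increasing eigenfunction has small gradients
even after any set of edges is conditioned to be open. We wire the sites
$1,2,\dots,n$ one after another. Up to an error of favorable sign at the free
end, wiring one more site translates the configuration, and this translation
can be undone by single-bond moves. Hence the mean of the eigenfunction
barely changes in any step. But in $n$ steps it must go from zero to the
maximum of the eigenfunction.

Several ingredients have predecessors. Feng, Guo and Zhang \cite{FGZ} test
increasing functions against the number of open edges, for $q=2$. Freezing
variables in their top state is the idea behind censoring \cite{PW}, which
Ganguly and Gheissari \cite{GG} use with opposite boundary conditions for the
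planar Ising model. Comparing a system with its own translate is the sliding
method of \cite{BN}, and our realization of the translation is a canonical
path argument \cite{JS}. Bauerschmidt and Dagallier \cite{BD} used infrared
bounds, in a different way, for the critical Ising dynamics.

Section~\ref{sec:gap} recalls facts about spectral gaps, and
Section~\ref{sec:alg} compares the two algorithms. Theorem~\ref{th:main} is
proven in Section~\ref{sec:main} and the other results in
Section~\ref{sec:free}.

\section{Spectral gap and mixing time}\label{sec:gap}

For a probability measure $\nu$ we write $\nu(f)$ for the mean of $f$. The
three chains above are reversible and positive semidefinite. For such a chain
$P$ with stationary measure $\nu$,
\[
\lambda(P)\;=\;\min_{\Var_\nu(f)>0}\frac{\nu\bigl(f\,(I-P)f\bigr)}{\Var_\nu(f)} .
\]
After $\lambda(P)^{-1}\log\bigl(1/(\eps\nu_{\min})\bigr)$ steps from any
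initial state, the total variation distance to $\nu$ is at most $\eps$, see
\cite[Chapter~12]{LPW}. Here $\nu_{\min}$ is the smallest probability of a
state.

In $W_n$, every vertex $j\ge1$ satisfies
\begin{equation}\label{eq:sums}
\sum_{0\le i<j}J_{ij}=B\qquad\text{and}\qquad\sum_{e\ni j}J_e\le2B .
\end{equation}
In particular, $J_e\le B$ for all $e$, and $\sum_eJ_e=nB$. Thus
$\pi_{\min}\ge q^{-n-1}e^{-nB}$ on both $W_n$ and $K_n$. Our theorems
therefore bound the worst-case mixing time of $\widetilde P_{\rm SW}$, at the
cost of one more factor of order $n$.

\section{Comparison of the algorithms}\label{sec:alg}

In this section and in Section~\ref{subsec:tech}, $G$ is any graph with $m$
edges and couplings $0<J_e\le B$. We use two standard properties of RC
measures with $q\ge1$, see \cite[Chapter~3]{Gr}. First, increasing functions
are positively correlated, also after conditioning a set of edges to be open
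(the FKG inequality). Second, the probability of an increasing event does not
decrease when couplings are increased or vertices are identified.

Put $\nabla_ef(A):=f(A\cup e)-f(A\setminus e)$. A heat-bath update of $e$
leaves this edge closed with probability
\[
d_e(A):=\begin{cases}
1/(1+v_e),&\text{if the ends of $e$ are connected in $A\setminus e$},\\
q/(q+v_e),&\text{otherwise}.
\end{cases}
\]
The function $d_e$ is non-increasing, and $e^{-B}\le d_e\le1$. Define
\begin{equation}\label{eq:Pe}
P_ef(A):=f(A\cup e)-d_e(A)\nabla_ef(A),\qquad L_e:=P_e-I,\qquad
L:=\sum_{e\in E}L_e .
\end{equation}
Since $P_e$ is a conditional expectation,
\begin{equation}\label{eq:dir}
-\mu(h\,L_ef)\;=\;\mu\bigl(\ind(e\in A)\,d_e\,\nabla_ef\,\nabla_eh\bigr).
\end{equation}
Let $\gamma=\gamma(G)$ be the smallest positive eigenvalue of $-L$. The next
lemma is Ullrich's comparison \cite{U2}. We include the short proof because
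our couplings are not uniform.

\begin{lemma}\label{lemma:comp}
We have $\lambda(P_{\rm HB})=\gamma/(2m)$ and, for integer $q\ge2$,
\[
\lambda(\widetilde P_{\rm SW})=\lambda(P_{\rm SW})\;\ge\;e^{-B}\gamma/m .
\]
\end{lemma}

\begin{proof}
The first claim follows from $P_{\rm HB}=I+L/(2m)$.

Let $(\sigma,A)$ have the Edwards-Sokal law \cite{ES}. That is,
$\sigma\sim\pi$, and given $\sigma$ each monochromatic edge $e$ belongs to $A$
independently with probability $p_e$. With $Tf:=\EE[f(A)\mid\sigma]$ we have
$P_{\rm SW}=T^*T$ and $\widetilde P_{\rm SW}=TT^*$, so the two gaps agree. For
every edge $e$,
\begin{align*}
\mu\bigl(f(I-P_{\rm SW})f\bigr)
&=\EE\Var\bigl(f(A)\mid\sigma\bigr)
\;\ge\;\EE\Var\bigl(f(A)\mid\sigma,A\setminus e\bigr)\\
&=(1-p_e)\,\mu\bigl(\ind(e\in A)(\nabla_ef)^2\bigr)
\;\ge\;-e^{-B}\mu(fL_ef).
\end{align*}
Averaging over $e$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

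We first prove two lemmas that hold on every graph. The geometry of $W_n$
enters in the second subsection.

\subsection{Technical lemmas}\label{subsec:tech}

The first lemma is well known for monotone chains, see e.g.\ \cite{Na}.

\begin{lemma}\label{lemma:eigen}
There is an increasing function $f$ with $Lf=-\gamma f$, $\mu(f)=0$ and
$f(E)=\max f>0$.
\end{lemma}

\begin{proof}
Since $d_e$ is non-increasing, each $P_e$ maps increasing functions to
increasing functions. Hence so does $e^{tL}$. The increasing functions
$A\mapsto\ind(F\subseteq A)$, $F\subseteq E$, span the space of all functions.
So one of them, say $h$, has a non-zero projection $f$ onto the eigenspace of
$\gamma$. The function $f=\lim_{t\to\infty}e^{\gamma t}(e^{tL}h-\mu(h))$ is
increasing, non-zero and has mean zero.
\end{proof}

For $F\subseteq E$ let $\mu_F:=\mu(\,\cdot\mid F\subseteq A)$. Explicitly, for
$A\supseteq F$,
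\[
\mu_F(A)=\frac{v(A\setminus F)\,q^{c(A)}}{Z_F},\qquad
Z_F:=\sum_{A\supseteq F}v(A\setminus F)\,q^{c(A)} .
\]
The bounds in the next lemma do not depend on how unlikely the event
$F\subseteq A$ is.

\begin{lemma}\label{lemma:grad}
Let $f$ be increasing with $Lf\ge-\eta$ everywhere, where $\eta\ge0$. Put
$I_F(e):=\mu_F\bigl(\ind(e\in A)\nabla_ef\bigr)$. Then, for every
$F\subseteq E$,
\[
\sum_{e\in F}I_F(e)\le e^B\eta\qquad\text{and}\qquad
\sum_{e\notin F}I_F(e)\le e^B\eta\sum_{e\in E}J_e .
\]
\end{lemma}

\begin{proof}
For $e\notin F$ the operator $P_e$ is also a conditional expectation under
$\mu_F$. So \eqref{eq:dir} holds for $\mu_F$, and in particular
$\mu_F(L_ef)=0$. For $e\in F$ we have $L_ef=-d_e\nabla_ef\le0$ on the support
of $\mu_F$. Therefore
\[
\eta\;\ge\;-\mu_F(Lf)\;=\;\sum_{e\in F}\mu_F(d_e\nabla_ef)
\;\ge\;e^{-B}\sum_{e\in F}I_F(e).
\]
Now let $h(A):=|A\setminus F|$. Dropping the non-negative terms with $e\in F$
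and using \eqref{eq:dir}, we get
\[
\eta\,\mu_F(h)\;\ge\;-\mu_F(hLf)\;\ge\;-\sum_{e\notin F}\mu_F(hL_ef)
\;\ge\;e^{-B}\sum_{e\notin F}I_F(e).
\]
Finally, an edge $e\notin F$ is open with $\mu_F$-probability at most
$p_e\le J_e$, so $\mu_F(h)\le\sum_eJ_e$.
\end{proof}

\subsection{Proof}

Let $G=W_n$, and assume for now that $J(r)>0$ for all $r$. We prove the
following estimate, which is used again in Section~\ref{sec:free}.

\begin{theorem}\label{th:sub}
On $W_n$, let $f$ be increasing with $Lf\ge-\eta$ everywhere, where
$\eta\ge0$. Then
\[
\max f-\mu(f)\;\le\;\kappa\,n^2\,\eta .
\]
\end{theorem}

Let $F_s$ be the set of all edges within $\{0,\dots,s\}$, so that
$F_0=\varnothing$ and $F_n=E$. Fix $0\le s<n$ and let $Y$ have law
$\mu_{F_{s+1}}$. We move $Y$ one step to the left, one vertex at a time,
starting at the free end.

For $1\le j\le n+1$, define $\varphi_j$ on $\{0,\dots,n\}\setminus\{j\}$ by
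$\varphi_j(u)=u$ for $u<j$ and $\varphi_j(u)=u-1$ for $u>j$. Put
\begin{align*}
Y_j&:=\bigl\{\{\varphi_j(u),\varphi_j(w)\}:\ \{u,w\}\in Y,\ u,w\ne j\bigr\},\\
Y_0&:=Y_1\cup\bigl\{\{0,w-1\}:\ w\ge2,\ \{1,w\}\in Y\bigr\}.
\end{align*}
Thus $Y_{n+1}=Y$. For $1\le j\le n$, the set $Y_j$ arises by deleting the
vertex $j$ and closing the gap, which leaves $n$ isolated. In $Y_0$ the vertex
$1$ is merged with $0$ instead of being deleted.

\begin{lemma}\label{lemma:shift}
For increasing $f$ we have $\EE f(Y_0)\le\mu_{F_s}(f)$.
\end{lemma}

\begin{proof}
The set $Y_0$ contains $F_s$ and has no edge at $n$. Let $A$ be any set with
these two properties. Then $Y_0=A$ if and only if the following hold for all
$w>s+1$.
\begin{itemize}
\item For $2\le u<w$, we have $\{u,w\}\in Y$ exactly when $\{u-1,w-1\}\in A$.
\item At least one of $\{0,w\}$ and $\{1,w\}$ is in $Y$ exactly when
$\{0,w-1\}\in A$.
\end{itemize}
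In the first case $v_{uw}=v_{u-1,w-1}$. In the second case
$J_{0w}+J_{1w}=J_{0,w-1}$, and hence
$v_{0w}+v_{1w}+v_{0w}v_{1w}=v_{0,w-1}$. Since $\{0,1\}\in Y$, we also have
$c(Y_0)=c(Y)+1$. So $\PP(Y_0=A)$ is proportional to
$v(A\setminus F_s)q^{c(A)}$. This means that $Y_0$ has law $\mu_{F_s}$
conditioned on the decreasing event that $n$ is isolated. The FKG inequality
gives the claim.
\end{proof}

Next we connect consecutive $Y_j$ by single-bond moves. We have
$Y_j\supseteq U_j$, where
\[
U_j:=F_s\quad(1\le j\le s+1),\qquad U_j:=F_{s+1}\quad(s+1<j\le n+1).
\]
For $1\le i\le n$, the sets $Y_{i+1}$ and $Y_i$ agree on all edges that do not
contain $i$. Let $S_i:=\{e\in E:\,i\in e\}\setminus U_i$. Then
\begin{equation}\label{eq:incl}
Y_{i+1}\setminus S_i\;\subseteq\;Y_i .
\end{equation}
Order each $S_i$ arbitrarily, except that in $S_{s+1}$ the edges of $F_{s+1}$
come last. For $e\in S_i$, let $D_{i,e}$ be the set of edges of $S_i$ that
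precede $e$, and put
\[
X_{i,e}:=Y_{i+1}\setminus D_{i,e},\qquad F_{i,e}:=U_{i+1}\setminus D_{i,e} .
\]
Exactly one of the following cases occurs.
\begin{enumerate}
\item[(a)] $i\le s$. Then $F_{i,e}=F_s$ and $e\notin F_s$.
\item[(b)] $i\ge s+1$ and $e\notin F_{s+1}$. Then $F_{i,e}=F_{s+1}$.
\item[(c)] $i=s+1$ and $e\in F_{s+1}$. Then
$F_s\cup e\subseteq F_{i,e}\subseteq F_{s+1}$. There are $s+1$ such pairs
$(i,e)$.
\end{enumerate}
The intermediate configurations $X_{i,e}$ have bounded densities, because
closing a gap only shortens edges.

\begin{lemma}\label{lemma:dens}
For $1\le i\le n$, $e\in S_i$ and $A\subseteq E$,
\[
\PP(X_{i,e}=A)\;\le\;e^{5B}\,\mu_{F_{i,e}}(A).
\]
\end{lemma}

\begin{proof}
Write $F=F_{i,e}$. Let $\delta=1$ in case (a) and $\delta=0$ otherwise. We may
assume $\PP(X_{i,e}=A)>0$. Then $A\supseteq F$, and in cases (b) and (c) we
have $A\cap F_{s+1}=F$. Let $A':=\varphi_{i+1}^{-1}(A)$, which equals $A$ if
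$i=n$.

The map $\varphi_{i+1}^{-1}$ is a bijection from $A\setminus F$ to
$A'\setminus F_{s+1}$. It fixes $0$ and does not decrease distances. Both
$J(r)$ and $J_{0r}$ are non-increasing in $r$, so
\begin{equation}\label{eq:weight}
v(A'\setminus F_{s+1})\;\le\;v(A\setminus F).
\end{equation}
The graphs $(V,A')$ and $(V,A)$ are isomorphic: for $i<n$, extend
$\varphi_{i+1}$ by sending the isolated vertex $i+1$ to the isolated vertex
$n$. In case (a), the vertex $i+1$ is isolated in $A'$ but not in
$A'\cup F_{s+1}$. Hence
\begin{equation}\label{eq:comp}
c(A'\cup F_{s+1})\;\le\;c(A)-\delta .
\end{equation}

If $X_{i,e}=A$, then $Y$ is the disjoint union of $A'\cup F_{s+1}$ and a set
$R$ of edges that contain $i$ or $i+1$. By \eqref{eq:sums}, the sum of $v(R)$
over all such $R$ is at most $e^{4B}$. Adding $R$ does not increase the number
of components. With \eqref{eq:weight} and \eqref{eq:comp} we obtain
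\[
\PP(X_{i,e}=A)\;\le\;
e^{4B}\,\frac{v(A\setminus F)\,q^{c(A)-\delta}}{Z_{F_{s+1}}}
\;=\;e^{4B}q^{-\delta}\,\frac{Z_F}{Z_{F_{s+1}}}\,\mu_F(A).
\]

It remains to show that $Z_F\le e^Bq^\delta Z_{F_{s+1}}$. The set $F$ connects
$\{0,\dots,s\}$ in case (a), and it connects $\{0,\dots,s+1\}$ otherwise. So
$c(Q)\le c(Q\cup F_{s+1})+\delta$ for all $Q\supseteq F$. Insert this in the
sum defining $Z_F$, and sum over the states of the edges in
$F_{s+1}\setminus F$. This gives
\[
Z_F\;\le\;q^\delta Z_{F_{s+1}}\prod_{e'\in F_{s+1}\setminus F}(1+v_{e'}) .
\]
All these edges join $s+1$ to a smaller vertex, so the product is at most
$e^B$ by \eqref{eq:sums}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sub}]
Since $f$ is increasing, $Y_1\subseteq Y_0$ and \eqref{eq:incl} give
\begin{align*}
f(Y)-f(Y_0)
&\le\sum_{i=1}^n\bigl(f(Y_{i+1})-f(Y_{i+1}\setminus S_i)\bigr)\\
&=\sum_{i=1}^n\sum_{e\in S_i}\ind(e\in X_{i,e})\,\nabla_ef(X_{i,e}).
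\end{align*}
All summands are non-negative. Taking expectations and using
Lemmas~\ref{lemma:shift} and~\ref{lemma:dens}, we get
\[
\mu_{F_{s+1}}(f)-\mu_{F_s}(f)\;\le\;
e^{5B}\sum_{i=1}^n\sum_{e\in S_i}I_{F_{i,e}}(e).
\]
Each edge lies in at most two of the sets $S_i$, and $\sum_eJ_e=nB$. By
Lemma~\ref{lemma:grad}, the pairs of type (a) contribute at most
$2e^B\eta\,nB$ to the double sum, and so do the pairs of type (b). Each of the
at most $n$ pairs of type (c) contributes at most $e^B\eta$. Hence
\[
\mu_{F_{s+1}}(f)-\mu_{F_s}(f)\;\le\;(4B+1)e^{6B}\,n\,\eta .
\]
Now sum over $s=0,\dots,n-1$, and note that $\mu_{F_0}=\mu$ and
$\mu_{F_n}(f)=f(E)=\max f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The function $f$ from Lemma~\ref{lemma:eigen} satisfies
$Lf\ge-\gamma\max f$. Theorem~\ref{th:sub} yields
$\max f\le\kappa n^2\gamma\max f$, that is,
\[
\gamma(W_n)^{-1}\;\le\;\kappa n^2 .
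\]
The claim follows from Lemma~\ref{lemma:comp} and $m=n(n+1)/2\le n^2$.

If some $J(r)$ vanish, apply the result to $J(r)+\eps2^{-r}$. The
corresponding inequalities
$\Var_\nu(h)\le\mathrm{const}\cdot\nu(h(I-P)h)$, for fixed $h$, are preserved
as $\eps\to0$.
\end{proof}

\section{Proof of Theorem~\ref{th:free} and Corollary~\ref{coro:count}}
\label{sec:free}

We first bound the gap of the free chain in terms of its two-point function.
Then we estimate the two-point function for power laws.

\subsection{Free boundary conditions}

Assume $J(r)>0$ for all $r$, and let $q\ge1$ be real. Write
$u\leftrightarrow w$ if $u$ and $w$ are connected in $A$, and define
\[
g(r):=\sup_{N,\,i}\ \mu^{K_N}(i\leftrightarrow i+r),\qquad
\Delta_n:=\sum_{r\ge1}\min\{r,n\}\,J(r)\,g(r).
\]
Thus $\Delta_n$ is the coupling across a cut, with each edge weighted by the
probability that its ends are connected.

\begin{theorem}\label{th:cut}
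Let $n\ge2$, and let $N$ be a positive multiple of $n$ with
$\sum_{j=1}^NJ_{0j}\le N/n$. Then
\[
\gamma(K_n)^{-1}\;\le\;\kappa N^2\exp\bigl(1+e^B\Delta_n\bigr).
\]
\end{theorem}

\begin{proof}
We realize $K_n$ as the last $n$ sites of a suitable wired-free chain.

For a graph $G=(V,E)$, let $\rho$ be the product measure under which $e$ is
open with probability $v_e/(q+v_e)$. Let $\ell(A):=|A|-|V|+c(A)$ be the number
of independent cycles of $A$. Then
\[
\mu^G(A)=\frac{\rho(A)\,q^{\ell(A)}}{z(G)},\qquad z(G):=\rho(q^\ell).
\]
Adding an edge $e=\{u,w\}$ to $G$ multiplies $z(G)$ by
\begin{equation}\label{eq:add}
1+\frac{(q-1)v_e}{q+v_e}\,\mu^G(u\leftrightarrow w)
\;\le\;\min\Bigl\{e^{J_e},\ \exp\bigl(e^BJ_e\,\mu^G(u\leftrightarrow w)\bigr)\Bigr\}.
\end{equation}

Let $k=N/n$. We build $W_N$ from $k$ consecutive copies of $K_n$, adding first
the edges between different copies and then the edges at $0$. There are at
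most $k\min\{r,n\}$ edges of the first kind with length $r$. While they are
added, the current graph is a subgraph of $K_N$, so their ends are connected
with probability at most $g(r)$. With $\Lambda:=1+e^B\Delta_n$, \eqref{eq:add}
and the assumption on $N$ give
\[
z(W_N)\;\le\;e^{k\Lambda}\,z(K_n)^k .
\]
Since $z(W_0)=1$, there is an $M\in\{0,n,\dots,N-n\}$ with
\begin{equation}\label{eq:pigeon}
z(W_{M+n})\;\le\;e^{\Lambda}\,z(W_M)\,z(K_n).
\end{equation}

In $W:=W_{M+n}$, the vertices $0,\dots,M$ induce $W_M$, and the remaining
vertices induce a copy of $K_n$. Let $A_1$ and $A_2$ be the restrictions of
$A$ to these two subgraphs. We have $\ell(A)\ge\ell(A_1)+\ell(A_2)$, and
$A_1,A_2$ are independent under $\rho$. So \eqref{eq:pigeon} gives, for every
$h\ge0$,
\begin{equation}\label{eq:lower}
\mu^W\bigl(h(A_2)\bigr)\;\ge\;\frac{z(W_M)\,z(K_n)}{z(W)}\,\mu^{K_n}(h)
\;\ge\;e^{-\Lambda}\mu^{K_n}(h).
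\end{equation}

Let $f$ be the function from Lemma~\ref{lemma:eigen} for $K_n$, normalized by
$\max f=1$, and put $\bar f(A):=f(A_2)$. For an edge $e$ of the copy of $K_n$
we have $d_e^W(A)\le d_e^{K_n}(A_2)$. For all other edges $\nabla_e\bar f=0$.
As $f$ is increasing, \eqref{eq:Pe} shows that
\[
L^W\bar f(A)\;\ge\;L^{K_n}f(A_2)\;\ge\;-\gamma(K_n).
\]
We apply \eqref{eq:lower} to $h=1-f$, which has mean one, and then
Theorem~\ref{th:sub} to $\bar f$. This gives
\[
e^{-\Lambda}\;\le\;\mu^W(1-\bar f)\;\le\;\kappa N^2\,\gamma(K_n).\qedhere
\]
\end{proof}

\subsection{Application to power laws}\label{subsec:power}

Let $J(r)=\beta r^{-\alpha}$ with $1<\alpha<2$, and let $q\ge2$ be an integer.
Positive constants $c_\alpha,C_\alpha$ depend only on $\alpha$ and may change
from line to line.

Consider the model on $\Z$ with all sites outside $[-R,R]$ identified to one
vertex. Let $\theta_R(\beta)$ be the probability that the origin is connected
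to this vertex. The limit $\theta(\beta):=\lim_R\theta_R(\beta)$ is the
spontaneous magnetization, and
$\beta_c:=\sup\{\beta:\theta(\beta)=0\}$. It is known that
$0<\beta_c<\infty$, see \cite{Dy,ACCN}.

For even $T$, consider the model on the ring $\Z/T\Z$ in which distinct sites
$x,y$ have coupling $\sum_{a\in\Z}J(|x-y+aT|)$. Let $g_T(x)$ be the
probability that $0\leftrightarrow x$. It equals the spin correlation when the
colors are represented by the unit vectors of a regular simplex. These
couplings are reflection positive, and the \emph{infrared bound} \cite{FILS},
see also \cite[Sections~3 and~5]{Bi} and \cite{BCC}, gives
\begin{equation}\label{eq:IR}
\hat g_T(k):=\sum_{x\in\Z/T\Z}g_T(x)\cos(kx)\;\le\;
\frac{q}{\sum_{r\ge1}J(r)\,(1-\cos kr)}
\end{equation}
for all $k\in\frac{2\pi}{T}\Z$ with $0<|k|\le\pi$. The next lemma is a
standard consequence.

\begin{lemma}\label{lemma:two}
For $0<\beta\le\beta_c$ and every integer $R\ge1$,
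\[
\beta\sum_{r=1}^Rg(r)\;\le\;C_\alpha\,q\,R^{\alpha-1}.
\]
\end{lemma}

\begin{proof}
The quantity $g(r)$ is a supremum of continuous, non-decreasing functions of
$\beta$, so it is left-continuous. We may therefore assume $\beta<\beta_c$.

Fix $R'$ and identify all sites of the ring outside $[-R',R']$. As
$T\to\infty$, the resulting couplings converge to those in the definition of
$\theta_{R'}$. Hence $\limsup_T\hat g_T(0)/T\le\theta_{R'}(\beta)$. Letting
$R'\to\infty$ shows that $\hat g_T(0)/T\to0$.

The terms with $r\le\pi/|k|$ show that the denominator in \eqref{eq:IR} is at
least $c_\alpha\beta|k|^{\alpha-1}$. The Fej\'er kernel
$\Phi(k):=\sum_{|x|<2R}\bigl(1-\frac{|x|}{2R}\bigr)\cos(kx)$ satisfies
$0\le\Phi(k)\le\min\{2R,\,\pi^2/(2Rk^2)\}$ for $|k|\le\pi$. For $T>4R$, Fourier
inversion and comparison of a decreasing sum with an integral give
\begin{align*}
\sum_{r=1}^Rg_T(r)&\le\frac1T\sum_k\hat g_T(k)\,\Phi(k)\\
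&\le\frac{2R\,\hat g_T(0)}{T}+\frac{C_\alpha q}{\beta}
\int_0^\infty\min\Bigl\{R,\frac1{Rk^2}\Bigr\}\,k^{1-\alpha}\,dk .
\end{align*}
The integral equals $C_\alpha R^{\alpha-1}$. For $T\ge N$, the graph $K_N$ is
a subgraph of the ring with smaller couplings, so
$g(r)\le\liminf_Tg_T(r)$. Letting $T\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}]
Split the sum defining $\Delta_n$ into the ranges $2^l\le r<2^{l+1}$.
Lemma~\ref{lemma:two} gives
\[
\Delta_n\;\le\;C_\alpha q\sum_{l\ge0}\min\{1,\,n2^{-l}\}
\;\le\;C_\alpha q\,(1+\log n).
\]
Moreover, $\sum_{j\le N}J_{0j}\le C_\alpha\beta N^{2-\alpha}$. So
Theorem~\ref{th:cut} applies with some
$N\le n+(C_\alpha\beta n)^{1/(\alpha-1)}$. Since
$B\le\beta_c\sum_rr^{-\alpha}$, we obtain $\gamma(K_n)^{-1}\le Cn^C$ with
$C=C(\alpha,q)$. Lemma~\ref{lemma:comp} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:count}]
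We use the usual product estimator \cite{JS}. Let $Z_t$ and $\pi_t$ belong to
the couplings $tJ$, $0\le t\le1$, and let $k=\lceil nB\rceil+1$. Then
$Z_0=q^{|V|}$ and
\[
Z_{(i+1)/k}/Z_{i/k}=\pi_{i/k}\bigl(e^{H/k}\bigr),\qquad 1\le e^{H/k}\le e .
\]
Theorems~\ref{th:main} and~\ref{th:free} hold uniformly in $t\in(0,1]$, and
$\pi_0$ is uniform. By Section~\ref{sec:gap}, every $\pi_t$ can be sampled to
inverse polynomial accuracy in polynomial time. Polynomially many samples
determine all $k$ ratios to within a factor $e^{\pm\eps/k}$, with probability
at least $\frac34$.

For the free energy put $b_n:=\sum_{j\le n}J_{0j}$. Bounding the contribution
of the additional edges to $H$ gives, for every integer $a\ge1$,
\[
Z(K_n)^a\le Z(K_{an})\le Z(K_n)^ae^{ab_n},\qquad
Z(K_n)\le Z(W_n)/q\le Z(K_n)\,e^{b_n}.
\]
Hence $\bigl|\psi-\frac1n\log(Z(W_n)/q)\bigr|\le b_n/n\le C_\alpha\beta
n^{1-\alpha}$. It suffices to take $n$ of order $\eps^{-1/(\alpha-1)}$.
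\end{proof}

\section{Conclusion}

For ferromagnetic Potts chains with non-increasing couplings, one wired end
and one free end make the Swendsen-Wang and the single-bond dynamics rapidly
mixing, for all $q$ and all temperatures. For power laws the same is true with
two free ends, down to and including the critical temperature. The exponents
are probably not optimal.

Two natural cases remain out of reach. For the free chain with
$\beta>\beta_c$, the function $g$ is not expected to decay, and
Theorem~\ref{th:cut} gives only $\exp(O(n^{2-\alpha}))$. More importantly, we
do not obtain an analogue of Theorem~\ref{th:main} for nearest-neighbor models
on $\Z^d$ with $d\ge2$. Lemma~\ref{lemma:grad} still holds there. However, a
partial translation in a box of side length $L$ distorts on the order of
$L^{d-1}$ bonds, and so the bounded density of Lemma~\ref{lemma:dens} is lost.
It would be very interesting to find a substitute for this lemma.

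\end{document}
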